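\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Exact law of spectral weight transfer in a disorder-broadened Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf A Landau level (LL) gains one state for each flux quantum added to the sample. Zhou and Berciu argued that in a disordered LL this state appears predominantly in the critical region, and that the localized states keep their spectral order~\cite{ZB}. They proposed this ordering as a single-electron explanation of the stripes seen in compressibility and transport measurements~\cite{Ilani,Cobden}. Here we solve the problem in the thermodynamic limit, for the lattice model, at every energy where the standard localization bound holds. We prove that, with probability tending to one, no state is created at such energies and exactly one is created per critical region. We also find the limit of the overlaps between eigenstates at different fields. It shows that spectral order is not preserved: however large the sample, a localized state crosses other levels at a non-zero rate per flux quantum. Single-electron stripes therefore have exactly quantized slopes on average, but not individually.}

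We work with the lattice form of the Landau problem,
\begin{equation}
H=-\sum_{\langle xy\rangle}e^{i\theta_{xy}}|x\rangle\langle y|+\sum_x V_x|x\rangle\langle x| ,
\label{H}
\end{equation}
on a square lattice of unit spacing. The first sum runs over ordered nearest neighbors. The phases $\theta_{xy}=-\theta_{yx}$ add up to $\varphi=2\pi B/\phi_0$ counterclockwise around each plaquette, with $\phi_0=h/e$. For small $\varphi$ the low bands are the LLs, and their mixing is fully included. The $V_x$ are independent, with a bounded continuous density $p$ of finite mean, and $\av$ denotes the disorder average.

On an $L\times L$ torus the allowed fluxes are $\varphi_N=N\delta$, with $\delta=2\pi/L^2$. We use the Landau gauge $\theta_{x,x+e_2}=\varphi_Nx_1$ for $0\le x_1<L$, with the compensating phases on the bonds from $x_1=L-1$ to $x_1=0$. Let $|i,N\rangle$ be the eigenstates, ordered by their energies $E_i$, and let $n_N(E)$ count those below $E$. The effect of adding $m$ flux quanta is recorded by
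\begin{equation}
\overline D_{N,m}(i,j)=\av\,|\langle i,N|j,N+m\rangle|^2 .
\label{D}
\end{equation}
Ref.~\cite{ZB} computed this matrix numerically in the continuum lowest LL, for $m=1$ and $N\le550$. We ask what it becomes when $L\to\infty$ and $\varphi_N\to\varphi$, with $m$ fixed.

Our hypothesis is that the resolvent $G=(H-z)^{-1}$ of the infinite plane obeys
\begin{equation}
\av|G(x,y;E+i\eta)|^s\le Ke^{-|x-y|/\xi}
\label{loc}
\end{equation}
for some $0<s<1$, uniformly for $\eta\neq0$, $E$ in a bounded open interval $I$, and fluxes near $\varphi$. This bound is a theorem at strong disorder, at extreme energies, and at weak disorder away from the clean spectrum~\cite{AM,Aiz,AG}. The last criterion sees the flux only through the distance to that spectrum, so it is locally uniform in $\varphi$. For weak Gaussian disorder our results thus hold unconditionally in the tails between LLs. They apply closer to the LL center wherever Eq.~(\ref{loc}) does.

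The answer involves two properties of the plane. The first is the Hall conductance in units of $e^2/h$,
\begin{equation}
C=\Tr(UPU^\dagger-P)^3 .
\label{C}
\end{equation}
Here $P$ projects below $E$, and $U=e^{i\vartheta}$, with $\vartheta$ the polar angle about a plaquette center. Under Eq.~(\ref{loc}), $\av|P(x,y)|$ decays exponentially and the trace almost surely equals a non-random integer~\cite{ASS,BES,AG}. Each filled LL contributes $+1$.

The second is the distribution of level velocities. Define
\begin{equation}
\begin{gathered}
u(y)=\frac{G(y,0;E)}{G(0,0;E)},\qquad V^*=V_0-\frac1{G(0,0;E)},\\
v=\langle u|\partial_\varphi H|u\rangle/\langle u|u\rangle .
\end{gathered}
\label{u}
\end{equation}
None of these depends on $V_0$. When $V_0$ is set to $V^*$, $u$ is an eigenstate of energy $E$ and $v$ is its gauge-independent velocity $dE/d\varphi$. We write
\begin{equation}
\rho=\av\,p(V^*),\qquad \langle f(v)\rangle=\rho^{-1}\av[p(V^*)f(v)] .
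\label{rho}
\end{equation}
We will see that $\rho=\partial{\cal N}/\partial E$, where ${\cal N}=\av P(0,0)$ is the integrated density of states. For Gaussian disorder $\rho>0$ throughout $I$.

Fix $E\in I$ and let $\ell=\lceil(\ln L)^2\rceil$. We prove three statements, the last two for $\rho>0$.

(i) With probability tending to one, every state $|i,N\rangle$ within $\delta\ell^2/2$ of $E$ has a partner at flux $N+m$. Their overlap is $1-o(1)$ in modulus, and the partner's energy is $E_i+m\delta v_i+o(\delta)$, where $v_i$ is the velocity of the state. Moreover,
\begin{equation}
n_{N+m}(E)-n_N(E)=mC+X ,
\label{count}
\end{equation}
where $X$ is the number of these states that move from above $E$ to below it, minus the number that move the other way. The averaged form of this identity is
\begin{equation}
\frac{\partial{\cal N}}{\partial\varphi}=\frac{C}{2\pi}-\rho\langle v\rangle .
\label{streda}
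\end{equation}

(ii) Let $\alpha_\pm(v)=2\pi\rho\langle\max\{\pm(v-v'),0\}\rangle$, the average being over $v'$. For an integer $k$, put $q=k-mC$ and
\begin{equation}
d_m(k)=\Big\langle e^{-m(\alpha_++\alpha_-)}\Big(\frac{\alpha_+}{\alpha_-}\Big)^{q/2}I_q\big(2m\sqrt{\alpha_+\alpha_-}\big)\Big\rangle ,
\label{law}
\end{equation}
where $I_q$ is the modified Bessel function. Then
\begin{equation}
\av\!\!\sum_{E\le E_i\le E+\delta}\!\!|\langle i,N|i+k,N+m\rangle|^2\to2\pi\rho\,d_m(k) ,
\label{limit}
\end{equation}
and the mean number of terms tends to $2\pi\rho$. For $[E',E'']\subset I$, the average of $\overline D_{N,m}(i,i+k)$ over the ranks ${\cal N}(E')\le i/L^2\le{\cal N}(E'')$ tends to the $\rho$-weighted average of $d_m(k)$ over that interval.

(iii) If $\sin\varphi\neq0$, no value of $v$ has positive probability. As a result $d_m(k)>0$ for every $k$, so that $d_1(C)<1$. Also, $\max_kd_m(k)\to0$ as $m\to\infty$.

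Statement (i) makes the first claim of Ref.~\cite{ZB} exact. Apply it at two localized energies $E'<E''$. Apart from existing states that drift across the endpoints, the interval between them gains precisely $m[C(E'')-C(E')]$ states. This is zero within a localized region, and $m$ across the critical region of one LL.

Statements (ii) and (iii) replace the second claim, and the reason is simple. One flux quantum moves a level by $\delta v$, while the mean spacing is $\delta/2\pi\rho$. Both scale as $L^{-2}$, so crossings between distant states do not become rare as the sample grows.

The closest earlier results concern either the total density or a single field. St\v{r}eda's formula~\cite{Streda} is Eq.~(\ref{streda}) without its last term, and is established in spectral gaps~\cite{CMT}. An orbital-moment term of this kind is familiar for Bloch bands~\cite{XSN}. Recent numerical work has examined the St\v{r}eda response with disorder~\cite{Defossez}, and found that its higher-dimensional analog loses quantization in a mobility gap~\cite{LP}. Poisson statistics of localized levels at a fixed Hamiltonian are known~\cite{Minami,GK}, and we borrow their division of the sample into independent cells. Level velocities in localized wires were studied in Ref.~\cite{Fyodorov}. To our knowledge, the sample-by-sample identity (\ref{count}) in a mobility gap, the law (\ref{law}) and statement (iii) are new.

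The proofs rest on standard estimates, valid on any finite set of sites $R$ with any Hermitian hopping. If $\#$ is the number of eigenvalues in an interval $J$, then
\begin{equation}
\begin{gathered}
\av\#\le K|R||J|,\qquad \av\#(\#-1)\le(K|R||J|)^2,\\
\av|G_R(x,y;z)|^s\le K .
\end{gathered}
\label{std}
\end{equation}
These are Wegner's bound~\cite{Wegner}, Minami's bound~\cite{Minami,GV,CGK} and the bound of Aizenman and Molchanov~\cite{AM,AG}. The last also holds for infinite $R$. We further use spectral averaging~\cite{SW} over the eigenpairs $(e_j,\psi_j)$ of $H_R$:
\begin{multline}
\av\sum_j|\psi_j(x)|^2F(e_j,\psi_j)\\
=\int de\;\av\big[p(V_x^*)\,F(e,u_x/\|u_x\|)\big].
\label{sa}
\end{multline}
Here $F$ ignores the overall phase of $\psi$, and $u_x$, $V_x^*$, $v_x$ are given by Eq.~(\ref{u}) for region $R$, site $x$ and energy $e$. Equation~(\ref{sa}) is the change of variables from $V_x$ to $e_j$, whose Jacobian is $de_j/dV_x=|\psi_j(x)|^2$.

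Below, $K$ and $c$ are positive constants independent of $L$, and distances are in the maximum norm. ``Negligible'' means smaller than every power of $1/L$, as $e^{-c\ell}$ is. We write $A\lesssim A'$ for $A\le(\ln L)^KA'$, and $O^*(A)$ for a term of norm $\lesssim A$.

We first check that Eq.~(\ref{u}) makes sense. The norm of $G(E+i\eta)|x\rangle$ increases as $\eta\downarrow0$ and has a bounded moment of order $s$. This vector therefore converges almost surely, and Eq.~(\ref{loc}) holds at $\eta=0$. By Schur's formula, $1/G(x,x)$ is $V_x-z$ minus 16 Green's functions of the lattice with $x$ removed, each multiplied by a phase. It thus has a bounded moment of order $s$, both in the plane and in any $R$.

Next we pass from the plane to the torus or to a rectangle $R$. Rectangles may carry edge states, so we only use sites $x$ that are \emph{deep}, meaning that $R$ contains all sites within $\ell+1$ of $x$. Let $\chi$ be the indicator of the sites within $\ell$ of $x$, and let the plane Hamiltonian agree with $H_R$ within $\ell+1$ of $x$. Then
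\begin{equation}
G_R|x\rangle=\chi G|x\rangle-G_R[H,\chi]G|x\rangle .
\label{res}
\end{equation}
The Cauchy--Schwarz inequality with Eqs.~(\ref{loc}) and (\ref{std}) gives, for all $y$ and ${\rm Re}\,z\in I$,
\begin{equation}
\av|G_R(y,x;z)-\chi(y)G(y,x;z)|^{s/2}\le Ke^{-c\ell}.
\label{master}
\end{equation}
This has three consequences.

(a) Projectors are local: $\av|P_R(y,x)-\chi(y)P(y,x)|$ is negligible. To see this, write $P=\frac12-\frac1{2\pi}\int G(E+i\eta)\,d\eta$. The difference in Eq.~(\ref{master}) is at most $K\min(|\eta|^{-1},\eta^{-2})$, and the power $1-s/2$ of this bound is integrable.

(b) Eigenstates are confined. With $t=s/4$, Cauchy--Schwarz gives $\av|u_x(y)|^t\le Ke^{-c\min(|y-x|,\ell)}$. By Eq.~(\ref{sa}), $\av\sum_{e_j\in I}|\psi_j(x)|^{2-t}|\psi_j(y)|^t$ is then negligible for $|y-x|\ge\ell$. Now use Markov's inequality and a union bound over the $O(L^2)$ regions that appear below. Outside an event of negligible probability, any eigenstate with energy in $I$ and $|\psi(x)|\ge L^{-10}$ at a deep site $x$ is negligible at distances $\ge\ell$ from $x$. It is then an approximate eigenstate, with negligible residual, of every region in which $x$ is deep. Its velocity is $O(\ell)$.

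(c) Let $|R|\lesssim1$, let $x$ be deep, and let the energy and flux in $R$ tend to $(E,\varphi)$. Then $(V_x^*,v_x)$ converges in distribution to $(V^*,v)$, and $\av v_x^2\le K$. Indeed, use the symmetric gauge centered at $x$. A mismatch $\Delta$ in energy and flux adds to Eq.~(\ref{res}) a term whose entries have moment $O(\Delta^{s/2})$ of order $s/2$. Each $G_R(y,x)$ thus converges in probability. The tail $w_r=\sum_{|y-x|>r}(1+|y-x|)|u_x(y)|^2$ satisfies $\av w_r^{t/2}\le Ke^{-cr}$ up to a negligible term, so $v_x$ converges too. The moment bound follows from $|v_x|\le K(1+r+w_r)$ for every $r$, together with $|v_x|\lesssim1$.

Since (c) holds along every sequence, $\rho$ and $\rho\langle v\rangle$ are continuous in $(E,\varphi)$. Equation~(\ref{sa}) with (a) and (c) gives $\rho=\partial{\cal N}/\partial E$.

We can now follow individual states. Tile the fundamental domain of the torus by rectangular \emph{cells} with sides between $\ell^4$ and $2\ell^4$. Let the \emph{box} $\Lambda_x$ consist of the sites within $4\ell$ of $x$. Set $W=[E-\delta\ell^2,E+\delta\ell^2]$ and $g=L^{-5/4}$. With probability tending to one, the following three properties hold at each of the fluxes $N,\dots,N+m$.

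First, the eigenstates in $W$, whether of the torus or of the decoupled cells, put total weight less than $1/2$ on sites that are not deep in their cell. Such sites form a fraction $O(\ell^{-3})$ of the sample, so by Eq.~(\ref{sa}) the mean weight is $O(1/\ell)$.

Second, no cell or box has two eigenvalues within $2g$ of $E$. By Eq.~(\ref{std}) this fails with probability $\lesssim L^2g^2=L^{-1/2}$.

Third, for the torus and for the decoupled cells, the eigenvalues within $2\delta\ell^2$ of $E$ are at least $L^{-5/2}$ away from each other, from $E$ and from the ends of $W$. This also fails with probability $\lesssim L^{-1/2}$.

By the first property, each state in $W$ has amplitude at least $1/2L$ at a site deep in a cell. By (b) and the third property, the eigenpairs of the torus and of the cells in $W$ then coincide one to one, up to negligible errors.

Within a cell, in the symmetric gauge, the added flux is a perturbation of norm $\lesssim\delta$ acting on a level isolated by $g$. The eigenvector changes by $O^*(\delta/g)=O^*(L^{-3/4})$, and the energy becomes
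\begin{equation}
E_i+m\delta v_i+O^*(L^{-11/4}).
\label{move}
\end{equation}
The error is below the separation $L^{-5/2}$, so the linearized energies give the correct order. The shift is $O(\delta\ell)$, much less than $|W|$. Running the argument backwards shows that every level in the inner half of $W$, at any of our fluxes, comes from a level in $W$ at flux $N$. Returning to the Landau gauge adds a relative phase that varies by $O^*(1/L)$ across the cell. The partners therefore have overlap $1-o(1)$, which proves the first part of (i).

The count (\ref{count}) is obtained by comparing a uniform increase of the field with Laughlin's flux tube~\cite{Laughlin}, in the form given in Ref.~\cite{ASS}. It suffices to treat $m=1$ and add the steps.

Poisson's equation on the unit torus supplies a periodic vector field ${\bf f}$ whose curl is $2\pi$ minus a point flux $2\pi$ at the origin. Near the origin it equals $-\nabla\vartheta$ plus a smooth field. Place the origin at a plaquette center and set ${\bf a}({\bf r})={\bf f}({\bf r}/L)/L+{\bf a}_0$. Adding $\int_x^y{\bf a}\cdot d{\bf r}$ to $\theta_{xy}$ raises each plaquette flux by $\delta$, modulo $2\pi$. A constant ${\bf a}_0=O(1/L)$ matches the two holonomies, so the result is gauge equivalent to the Hamiltonian at flux $N+1$.

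Let $T$ be the new Fermi projector minus the old one, and let $T_x$ be the same difference for $\Lambda_x$. A difference of finite-dimensional projectors obeys $\Tr T=\Tr T^3$. By (a),
\begin{equation}
n_{N+1}-n_N=\Tr T^3=\sum_xT_x^3(x,x)
\label{cube}
\end{equation}
up to an error of negligible mean modulus.

Boxes with two eigenvalues within $2g$ of $E$ contribute $\lesssim L^{-1/2}$ in mean, and for them we set $\sigma_x=0$. Any other box has at most one such eigenstate, $\zeta_x$. Let $\sigma_x=+1$ if it crosses $E$ downwards, $\sigma_x=-1$ if it crosses upwards, and $\sigma_x=0$ otherwise. A crossing requires an eigenvalue in $W$, so ${\rm Prob}(\sigma_x\neq0)\lesssim L^{-2}$.

Inside $\Lambda_x$, the change of phases is a perturbation of norm $\lesssim\delta$ followed by a gauge transformation $U_x$ with $U_x(x)=1$. Perturbation theory across the gaps $g$ gives
\begin{multline}
T_x=U_xP_{\Lambda_x}U_x^\dagger-P_{\Lambda_x}\\
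+\sigma_xU_x|\zeta_x\rangle\langle\zeta_x|U_x^\dagger+O^*(L^{-3/4}).
\label{Tx}
\end{multline}
We split the sum (\ref{cube}) at $|x|=L^{1/4}$.

Outside this radius, $\|U_x-1\|\lesssim1/|x|$. The sites with $\sigma_x=0$ contribute at most $O^*(1)\sum(|x|^{-1}+L^{-3/4})^3\lesssim L^{-1/4}$. Each remaining site contributes $\sigma_x|\zeta_x(x)|^2+O^*(L^{-1/4})$, and their mean number is $\lesssim1$.

Inside this radius, the mean number of sites with $\sigma_x\ne0$ is $\lesssim L^{-3/2}$. Here $U_x$ equals $U$ up to a constant phase and $O^*(1/L)$. By (a), each term equals $(UPU^\dagger-P)^3(x,x)$ for the plane, up to $O^*(L^{-3/4})$. These errors total $O^*(L^{-1/4})$.

The plane terms obey
\begin{equation}
\av|(UPU^\dagger-P)^3(x,x)|\le K(1+|x|)^{-3},
\label{tail}
\end{equation}
by H\"older's inequality, the decay of $\av|P(x,y)|$, and $|U(x)-U(y)|\le K|x-y|/(1+|x|)$. Their sum over $|x|\le L^{1/4}$ is thus $C$, with mean error $O(L^{-1/4})$. Each averaged term is also continuous in $(E,\varphi)$, because $E$ is almost surely not an eigenvalue. The uniform bound (\ref{tail}) then makes the integer $C$ locally constant, so it is the same at $\varphi_N$ and at $\varphi$. Altogether,
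\begin{equation}
\begin{gathered}
\av|n_{N+1}-n_N-C-Y|\lesssim L^{-1/4},\\
Y=\sum_x\sigma_x|\zeta_x(x)|^2 .
\end{gathered}
\label{Y}
\end{equation}

It remains to identify $Y$. If $\sigma_x\neq0$ and $|\zeta_x(x)|\ge L^{-10}$, then by (b) $\zeta_x$ coincides with a torus eigenstate up to negligible errors. Both levels move according to Eq.~(\ref{move}), so by the third property they cross $E$ together. Conversely, a torus state that crosses $E$ coincides with $\zeta_x$ at each $x$ where its amplitude exceeds $2L^{-10}$. Smaller amplitudes contribute $o(1)$ in total. Each crossing state therefore adds its full norm to $Y$, with the proper sign, and $Y=X+o(1)$ with probability tending to one. Since $n_{N+1}-n_N-C$ and $X$ are integers, Eq.~(\ref{count}) follows.

Equation~(\ref{streda}) follows by averaging Eq.~(\ref{Y}). We may decide whether a box level crosses $E$ from its linearized motion. This errs only if the box has two levels within $2g$ of $E$, or a final level within $L^{-5/2}$ of $E$, at a total mean cost $\lesssim L^{-1/2}$. Put $e=E+\delta\epsilon$ in Eq.~(\ref{sa}). By (c),
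\begin{equation}
\av Y\to2\pi\!\int\! d\epsilon\;\av\big[p(V^*)(1_{\epsilon+v<0}-1_{\epsilon<0})\big]=-2\pi\rho\langle v\rangle ,
\end{equation}
the integrands being dominated by $K/(1+\epsilon^2)$. By (a), $\av n_N=L^2{\cal N}(E,\varphi_N)$ up to a negligible error. The difference quotient of ${\cal N}$ over one step $\delta$ thus tends to the right side of Eq.~(\ref{streda}). This holds along every sequence, and hence locally uniformly in $\varphi$. Summing the steps and using continuity completes the proof of (i).

We note that Ref.~\cite{SBT} reports a quantized derivative of the magnetization with respect to the chemical potential throughout a localized interval. Maxwell's relation identifies that derivative with $\partial{\cal N}/\partial B$, so it agrees with Eq.~(\ref{streda}) only where $\rho\langle v\rangle=0$. This term cannot vanish identically. At strong Gaussian disorder Eq.~(\ref{loc}) holds at all energies and $C=0$, yet ${\cal N}$ depends on the flux, since $\av H^4(0,0)$ contains the term $8\cos\varphi$.

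The overlap law (ii) is now a problem about straight lines. Assign to each cell level in $W$ the point $(\epsilon,v)$, with $\epsilon=(e-E)/\delta$. Let $f$ be bounded, continuous and supported in $|\epsilon|\le K'(1+|v|)$ for some $K'$. Equation~(\ref{sa}) and (c) give
\begin{equation}
\av\sum_jf(\epsilon_j,v_j)\to2\pi\rho\int d\epsilon\,\langle f(\epsilon,v)\rangle .
\label{intensity}
\end{equation}
The integrands are dominated as before, and sites that are not deep contribute $O(1/\ell)$. The cells are independent, each holds a point with vanishing probability, and the probability that any holds two also vanishes. On each such support the points therefore converge to a Poisson process with the finite intensity (\ref{intensity})~\cite{Kallenberg}.

Tag a level with $0\le\epsilon\le1$ and velocity $v$. Its rank is $n_N(E)$ plus the signed number of levels from $E$ up to it. By Eq.~(\ref{count}), the rank changes by $mC$, plus the number of levels it overtakes, minus the number that overtake it.

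It overtakes a level $(\epsilon',v')$ when $0<\epsilon'-\epsilon<m(v-v')$, and is overtaken when $0<\epsilon-\epsilon'<m(v'-v)$. These two regions are disjoint and have intensities $m\alpha_+(v)$ and $m\alpha_-(v)$. Their boundaries have zero intensity. They lie in the supports above once $K'$ is large, and the tagged velocities are bounded in probability. By Mecke's formula~\cite{Kallenberg}, tagging a Poisson point leaves the law of the others unchanged. Given $v$, the limiting rank shift is therefore
\begin{equation}
k=mC+Q_+-Q_- ,
\label{shift}
\end{equation}
with $Q_\pm$ independent Poisson variables of means $m\alpha_\pm(v)$. The law of their difference is the Skellam distribution inside the brackets of Eq.~(\ref{law}). The same kinematics of crossing lines underlies the gas of hard points on a line~\cite{Jepsen,Harris}.

Each tagged state has squared overlap $1-o(1)$ with its partner, and hence $o(1)$ with all other states. The number of tagged states has a bounded second moment by Eq.~(\ref{std}). Expectations therefore converge, which proves Eq.~(\ref{limit}).

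For the average over ranks, integrate Eq.~(\ref{limit}) over $[E',E'']$, using Wegner's bound for domination. Energy and rank windows differ by $o(L^2)$ states, since $n_N(E)/L^2\to{\cal N}(E)$ in probability. Indeed, by (a), $n_N$ is up to a negligible error the sum of the $P_{\Lambda_x}(x,x)$, which are independent beyond distance $8\ell$. This proves (ii).

A single plaquette illustrates why velocities differ at equal energy, and it also yields the proof of (iii). Label its sites $0,1,2,3$ in cyclic order and put $b_j=V_j-E$. Then
\begin{multline}
\det(H-E)=b_0b_1b_2b_3-b_0b_1-b_1b_2\\
-b_2b_3-b_3b_0+2-2\cos\varphi .
\end{multline}
Take $b_2=0$ and $b_1=b_3=b\neq0$. The energy $E$ is an eigenvalue when $b_0=(1-\cos\varphi)/b$, and implicit differentiation gives
\begin{equation}
v=-\frac{2b\sin\varphi}{(3+\cos\varphi)b^2+2(1-\cos\varphi)} .
\label{plaq}
\end{equation}
For $\sin\varphi\neq0$ this varies with $b$ at fixed $E$.

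To carry this over to the plane, let $S$ be the $4\times4$ block formed by this plaquette and the ring around it. Fix the potential outside $S$. Schur's formula gives $(G_{SS})^{-1}=H_S-z-\Sigma$, where $\Sigma$ acts on the ring and does not depend on the potential in $S$. By Eq.~(\ref{std}), $\Sigma$ has bounded fractional moments, so $G_{SS}$ is almost surely invertible at $z=E$.

The column $G|0\rangle$ is thus the extension to the plane of $w=(H_S-E-\Sigma)^{-1}|0\rangle$. The extension map is linear, yields exponentially decaying functions, and does not depend on the potential in $S$. It extends $w$ by zero when $w$ vanishes on the ring. Hence $v$ is a ratio of two fixed quadratic forms in $w$, and so a rational function of the 16 potentials in $S$.

If $v$ took one value with positive probability, this rational function would be constant for all real arguments. But when the ring potentials tend to infinity, $w$ tends to the resolvent column of the isolated plaquette. Then $v$ tends to the expression (\ref{plaq}), which is not constant. So $v$ has no atoms, and the weight $p(V^*)$ cannot create any.

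It follows that $\alpha_+$ and $\alpha_-$ are both positive for almost every $v$. Equation~(\ref{shift}) then gives every integer a positive probability, and the largest of these probabilities vanishes as $m\to\infty$. This proves (iii).

To summarize, the states created by the field appear entirely outside the localized regions, and they shift the rank of a localized state by exactly $C$ per flux quantum. On top of this shift the rank performs a random walk. Since $\alpha_+-\alpha_-=2\pi\rho(v-\langle v\rangle)$, the limiting law has
\begin{equation}
\begin{gathered}
{\rm mean}(k)=mC,\\
{\rm var}(k)=m\Gamma+(2\pi\rho m)^2\,{\rm var}(v).
\end{gathered}
\label{moments}
\end{equation}
Here $\Gamma=\langle\alpha_++\alpha_-\rangle$ is the crossing rate per flux quantum. It equals $2\pi\rho$ times the mean of $|v-v'|$ over two independent velocities. A state that crosses no level is shifted by exactly $C$, so
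\begin{equation}
1-\Gamma\le d_1(C)<1 .
\end{equation}
Overlaps near unity, like those found in the LL tails in Ref.~\cite{ZB}, are thus expected wherever $\Gamma$ is small. They do not tend to unity with increasing size.

These results determine what independent electrons predict for the stripes. A stripe is the line in the $(n_e,B)$ plane along which the Fermi level matches one localized state. The density on it is $n_e=i/L^2$, so a rank shift $k$ over $m$ flux quanta corresponds to a slope $k/m\phi_0$. Taking $L\to\infty$ and then $m\to\infty$ in Eq.~(\ref{shift}) gives
\begin{equation}
\phi_0\frac{dn_e}{dB}=C+2\pi\rho\,(v-\langle v\rangle).
\label{slope}
\end{equation}
The mean slope is exactly $C/\phi_0$, even though the density at fixed energy, Eq.~(\ref{streda}), need not have a quantized slope. Individual stripes fan out around this direction, with a non-zero spread that is independent of the sample size.

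Ilani \emph{et al.} argued on qualitative grounds that single-particle states cannot produce the parallel lines they observed~\cite{Ilani}, and later theories invoked interactions~\cite{Pereira,Struck,Sohrmann}. Ref.~\cite{ZB} instead attributed the slopes to single-electron physics. Equation~(\ref{slope}) gives each view a precise range of validity within our model. Independent electrons account for the mean slope. Stripes that are more nearly parallel than the spread $2\pi\rho\sqrt{{\rm var}(v)}$ allows require an additional mechanism.

In conclusion, we have obtained the exact thermodynamic limit of spectral weight transfer at localized energies. The location of the new states is topological, whereas the ordering of the old ones holds only on average. Our proofs concern the lattice Hamiltonian (\ref{H}) under the bound (\ref{loc}), with overlaps averaged over an arbitrarily narrow range of fillings. They do not cover the continuum model or the interior of the critical region. In particular, the apparently universal overlap at half filling reported in Ref.~\cite{ZB} remains to be explained.

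\end{document}
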